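# Shifted Littlewood–Richardson honeycombs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the shifted Littlewood–Richardson coefficient $f_{\lambda\mu}^{\nu}$ from the ordinary Knutson–Tao honeycombs with the same boundary. Each honeycomb contributes $0$ or a signed power of $2$, according to a local rule. We show that the stretched coefficient $f_{N\lambda,N\mu}^{N\nu}$ is a polynomial in $N$ for all $N\ge 1$, and that this polynomial is nonzero exactly when $(\lambda,\mu,\nu)$ solves Horn's eigenvalue problem. It has the same degree as the ordinary stretched polynomial, and the ratio of the leading coefficients is a power of $2$. Finally, when $\lambda$ and $\mu$ each have at least $\ell(\nu)-1$ parts, we prove saturation with the optimal factor $2$.

## 1. Introduction

The Littlewood–Richardson coefficients $c_{\lambda\mu}^{\nu}$ multiply Schur functions, representations of $\mathrm{GL}_n$, and Schubert classes of Grassmannians. Tableaux and crystals compute them one at a time. Their dependence on $\lambda,\mu,\nu$ is governed by convex geometry.

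In type A, Knutson and Tao [KT] showed that $c_{\lambda\mu}^{\nu}$ counts **honeycombs**, which are the lattice points of a polytope. They deduced **saturation**: $c_{N\lambda,N\mu}^{N\nu}\neq0$ implies $c_{\lambda\mu}^{\nu}\ne0$. Together with work of Klyachko, this shows that $c_{\lambda\mu}^{\nu}\neq 0$ exactly when there are Hermitian matrices $A,B,A+B$ with spectra $\lambda,\mu,\nu$ (see [F]). Moreover, $c_{N\lambda,N\mu}^{N\nu}$ is a polynomial in $N$ [DW, R].

### 1.1. Strict partitions; results of this paper

The shifted coefficients are defined by
$$P_\lambda P_\mu=\sum_\nu f_{\lambda\mu}^{\nu}P_\nu ,$$
where $P_\lambda$ is the Schur $P$-function of a strict partition. They are the structure constants of the odd orthogonal Grassmannian [P]. Up to powers of $2$, they are also the tensor product multiplicities for polynomial representations of $\mathfrak q_n$ [Se].

Stembridge [St] counts them by shifted tableaux, and Gillespie, Levinson and Purbhoo [GLP] recover those tableaux as the highest-weight elements of a doubled crystal. Purbhoo and Sottile [PS] give a recursive criterion for nonvanishing, though its inequalities are not linear in the parts. Saturation in its naive form is false: for $\lambda=\mu=(2,1)$ and $\nu=(3,2,1)$ we have
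$$c_{N\lambda,N\mu}^{N\nu}=N+1,\qquad f_{N\lambda,N\mu}^{N\nu}=8(N-1).$$
Our main result says that this example is typical.

**Theorem 1.1.** *Let $\lambda,\mu,\nu$ be strict partitions.*

1. *There is a polynomial $f(N)$ with $f(N)=f_{N\lambda,N\mu}^{N\nu}$ for all integers $N\ge1$.*
2. *The polynomial $f(N)$ is nonzero if and only if $c_{\lambda\mu}^{\nu}\neq0$.*
3. *In that case $f(N)$ has the same degree as $c(N)=c_{N\lambda,N\mu}^{N\nu}$. Its leading coefficient is $2^v$ times that of $c(N)$, where $v$ is the number of inverted vertices of a generic honeycomb with boundary $(\lambda,\mu,\nu)$.*

The proof has three ingredients: an exact honeycomb formula for $f_{\lambda\mu}^{\nu}$ (Theorem 3.4), piecewise polynomiality in the parts (Theorem 4.1), and a description of generic honeycombs with strict boundary (Proposition 4.3). We also prove saturation with factor $2$ when $\ell(\lambda),\ell(\mu)\geq \ell(\nu)-1$ (Theorem 4.5).

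The methods build on earlier work.

- The honeycomb formula comes from evaluating Hall polynomials at $q=-1$. The count behind it, Proposition 3.3, is a form of the classical computation in [M, II.4].
- Zinn-Justin [Z] has given a honeycomb formula for Hall polynomials, with hypergeometric vertex weights. Our observation is that for strict partitions at $q=-1$, only ten local configurations survive away from two walls.
- The use of partition functions in Theorem 4.1 follows Rassart [R].
- Proposition 4.3 adapts the "molting" argument of [KT] and [Bu] to boundaries with repeated zeros.

### 1.2. Applications and future work

Theorem 1.1 solves the asymptotic Horn problem for type B Schubert calculus on maximal Grassmannians. For strict $\lambda,\mu,\nu$, the class $P_{N\nu}$ occurs in $P_{N\lambda}P_{N\mu}$ for some $N$ exactly when $\lambda,\mu,\nu$ are the spectra of Hermitian matrices $A,B,A+B$ (Corollary 4.4). This includes triples on the boundary of the Horn cone.

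We fall short of a complete shifted Knutson–Tao theory in two respects. The honeycomb formula has signs, and we have not found a cancellation-free convex model. We also do not know whether the saturation factor $2$ holds without a hypothesis on the lengths. Our methods do not reach the complete flag varieties of type B, for which one would like analogues of the recent type A rules of Lam [L] and Hodges–Yin [HY].

## 2. Background: Schur $P$-functions and honeycombs

Throughout, $\lambda,\mu,\nu$ are strict partitions of lengths $r,s,n$. We assume $|\lambda|+|\mu|=|\nu|$ and $r,s\le n$, since otherwise all the coefficients in question vanish. We pad $\lambda$ and $\mu$ with zeros to length $n$.

Put $\kappa_{ij}=(x_i+x_j)/(x_i-x_j)$. By [M, III.2, III.8],
$$P_\lambda(x_1,\dots,x_n)=\sum_{w\in S_n/S_{n-r}}w\Big(x^\lambda\prod_{i\le r,\ i<j\le n}\kappa_{ij}\Big).\tag{2.1}$$
The raising operator formula for the dual basis $Q_\nu$ gives
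$$f_{\lambda\mu}^{\nu}=[x^\nu]\ P_\lambda(x_1,\dots,x_n)\,P_\mu(x_1,\dots,x_n)\prod_{i<j}\kappa_{ij}^{-1}.\tag{2.2}$$
Here and below, rational functions are expanded in powers of $x_j/x_i$ for $i<j$.

**LR sequences.** Consider a chain of partitions $\mu=\alpha^0\subseteq\alpha^1\subseteq\cdots$, eventually equal to $\nu$, in which $\alpha^k/\alpha^{k-1}$ is a vertical strip of size $\lambda'_k$. For $k<0$, put $\alpha^k=\mu+(k,\dots,k)$. To each $(k,i)\in\mathbb Z^2$ we attach six numbers. Among the rows in which $\alpha^k$ has the value $i$:

- $a$ rows grew at step $k$, and $b$ rows did not;
- $a'$ rows grow at step $k+1$, and $b'$ rows do not.

We also set $u=\sum_{j<i}(a_{k,j}-a'_{k,j})$ and $u'=u+a-a'$. Thus
$$a-a'=b'-b=u'-u.\tag{2.3}$$
The chain is an **LR sequence** if $u\ge0$ everywhere. This is the ballot condition for the transposed tableau, so there are $c_{\lambda\mu}^{\nu}$ LR sequences.

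Let $M$ be a module of type $\nu$ over a discrete valuation ring with uniformizer $p$ and residue field $\mathbb F_q$. For a submodule $L$ of type $\lambda$ and cotype $\mu$, the types of the modules $M/p^kL$ form an LR sequence $S$. The number of $L$ giving a fixed $S$ is a monic polynomial $g_S(q)$, whose degree depends only on $\lambda,\mu,\nu$ [M, II.3–4]. Since $P_\lambda$ is the Hall–Littlewood function at $t=-1$, we have [M, III.3]
$$f_{\lambda\mu}^{\nu}=\sum_S\ q^{-\deg g_S}g_S(q)\Big|_{q=-1}.\tag{2.4}$$

**Honeycombs and hives.** We use coordinates $(x,z)$ in the plane and put $y=z-x$. A **honeycomb** is a finite plane graph with positive integer edge multiplicities, such that:

- one of $x,y,z$ is constant along each edge;
- at each vertex, the primitive edge directions sum to zero when counted with multiplicity;
- the unbounded edges are rays in direction $(0,1)$ at $x=\lambda_j$, in direction $(-1,-1)$ at $y=\mu_j$, and in direction $(1,0)$ at $z=\nu_j$, for $1\le j\le n$.

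Crossings count as vertices. A **lattice honeycomb** has all its vertices in $\mathbb Z^2$.

A **hive** is a real function on the lattice points of an equilateral triangle of side $n$ satisfying the **rhombus inequalities**: in each unit rhombus, the sum at the obtuse corners is at least the sum at the acute corners. The hives whose boundary values are the partial sums of $\lambda,\mu,\nu$ form a rational polytope $\mathcal P$. A **flat** of a hive is a maximal polygon on which its piecewise linear extension is affine.

We use the following facts from [KT]; see also [Bu].

- Hives correspond bijectively to honeycombs.
- Flats correspond to vertices, and a side of length $m$ of a flat corresponds to an edge of multiplicity $m$. Sides on the boundary of the triangle correspond to rays.
- The lattice points of $N\mathcal P$ correspond to the lattice honeycombs with boundary $(N\lambda,N\mu,N\nu)$, and there are $c_{N\lambda,N\mu}^{N\nu}$ of them.

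## 3. The weight of a honeycomb

### 3.1. Walls and reduced honeycombs

Given an LR sequence, assign multiplicities to the six unit segments at each point $(k,i)$ as follows.

| Direction | $(-1,-1)$ | $(1,1)$ | $(-1,0)$ | $(1,0)$ | $(0,-1)$ | $(0,1)$ |
|---|---|---|---|---|---|---|
| Multiplicity | $a$ | $a'$ | $b$ | $b'$ | $u$ | $u'$ |

The two ends of a segment give it the same multiplicity, and (2.3) is the balancing condition. The vertical ray at $x=k\geq 1$ has multiplicity $\lambda'_k-\lambda'_{k+1}$, and the one at $x=0$ has multiplicity $n-r$. So we obtain a lattice honeycomb with boundary $(\lambda,\mu,\nu)$.

This map is injective, and both sets have $c_{\lambda\mu}^{\nu}$ elements. We therefore identify LR sequences with lattice honeycombs.

We call the lines $x=0$ and $y=0$ the **walls**. They carry the zero parts of $\lambda$ and $\mu$. An edge is **free** if it is not contained in a wall.

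**Lemma 3.1.** *In a lattice honeycomb with strict boundary, the following hold.*

1. *For $k\geq 1$, we have $a=a'=0$ at $(k,i)$ when $i<k$. We have $u=0$ and $b'\le1$ when $i\le k$.*
2. *A free edge which meets a wall has multiplicity $1$, and so does a free ray.*

*Proof.* We have $a_{1,i}=0$ for $i<1$. Suppose $a_{k,i}=0$ for all $i<k$. Then $u\ge0$ forces $a'_{k,i}=0$ for $i<k$, so $u_{k,i}=0$ for $i\le k$ and $a_{k+1,i}=0$ for $i<k+1$. By induction, a part of $\alpha^{k+1}$ which is at most $k$ never grows again. It is therefore a part of $\nu$, and this gives $b'\le1$.

On the wall $i=k\ge1$ we get $0\le u'=b'-b\le1$, so $b,b',u'\le1$. On the wall $k=0$ we have $b=0$, and $a'+b'=a\le1$ for $i\ge1$ because $\mu$ is strict. At the origin, $b'=0$ because $\nu$ has $n$ positive parts. The claim about rays is the strictness of $\lambda,\mu,\nu$. ∎

**Definition 3.2.** A honeycomb $H$ is **reduced** if every free edge has multiplicity $1$. A vertex is **inverted** if $a'=b=u=1$ and $a=b'=u'=0$. It is a **triple point** if all six multiplicities equal $1$. The **weight** of $H$ is
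$$\mathrm{wt}(H)=(-1)^{\#\text{triple points}}\;2^{\#\text{inverted vertices}}$$
if $H$ is reduced, and $\mathrm{wt}(H)=0$ otherwise.

Off the walls, a reduced honeycomb has ten possible local pictures: any subset of the three lines through a point, or one of the two trivalent vertices.

### 3.2. The honeycomb formula

Write $[m]=1+q+\dots+q^{m-1}$, and let $\binom mj_q$ be the Gaussian binomial coefficient, taken to be zero unless $0\le j\le m$.

**Proposition 3.3.** *Up to a power of $q$, the polynomial $g_S(q)$ equals $\prod_{k,i\ge1}\Psi_{k,i}$, where*
$$\Psi_{k,i}=\sum_{j\ge0}(-1)^jq^{\binom j2-ju}\binom{a'}{j}_q\binom{a+b-j}{a}_q .$$

*Proof.* We choose the submodules $L_k=p^kL$ in decreasing order of $k$. Suppose $L_k$ and $L_{k+1}=pL_k$ have been chosen, with cotypes $\alpha^k$ and $\alpha^{k+1}$. We suppress $k$ from the notation.

Let $V$ be the socle of $M/L_k$, and let $W=L_k/L_{k+1}$. Filter these spaces by
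$$V_i=V\cap p^{i-1}(M/L_k),\qquad W_i=W\cap p^{i}(M/L_{k+1}).$$
Then $\dim V_i/V_{i+1}=a_i+b_i$ and $\dim W_i/W_{i+1}=a'_i$. In particular $W_1=W$, since $a'_0=0$. Multiplication by $p$ induces a linear map $\pi:V\to W$ with $\pi(V_i)=W_i$.

To choose $L_{k-1}$ is to choose a subspace $U=L_{k-1}/L_k$ of $V$ with graded dimensions $a_i$ and with $\pi(U)=W$. We impose surjectivity by Möbius inversion. That is, we sum $(-1)^jq^{\binom j2}$ over all pairs $(U,\Xi)$, where $\Xi\subseteq W^*$ has dimension $j$ and annihilates $\pi(U)$.

Let $j_i$ be the graded dimensions of $\Xi$ for the increasing filtration $W_{i+1}^\perp$. The number of $\Xi$ with given $j_i$ is
$$\prod_i\binom{a'_i}{j_i}_q\,q^{\,j_i\sum_{l<i}(a'_l-j_l)}.$$
Since $\pi(V_i)=W_i$, the subspace $\pi^{-1}(\Xi^\perp)$ has graded dimensions $a_i+b_i-j_i$. The number of choices of $U$ inside it is
$$\prod_i\binom{a_i+b_i-j_i}{a_i}_q\,q^{\,(b_i-j_i)\sum_{l<i}a_l}.$$
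Together with $\binom j2$, the exponents of $q$ add up to
$$\sum_i\Big(\binom{j_i}{2}-j_iu_i\Big)+\sum_{l<i}a_lb_i .$$
The last sum does not involve the $j_i$, so the count factors as claimed. ∎

**Theorem 3.4.** *For strict partitions $\lambda,\mu,\nu$,*
$$f_{\lambda\mu}^{\nu}=\sum_H\mathrm{wt}(H),$$
*where $H$ runs over the lattice honeycombs with boundary $(\lambda,\mu,\nu)$.*

*Proof.* By (2.4) and Proposition 3.3, the honeycomb $H$ contributes the product of the values $q^{-\deg\Psi}\Psi$ at $q=-1$. Only two cases will be needed:
$$\Psi=1\quad\text{if }b=0,\qquad\qquad \Psi=[a+1]-q^{-u}[a']\quad\text{if }b=1.\tag{3.1}$$

Suppose first that no factor vanishes at $q=-1$. We show that $H$ is reduced, one column $x=k$ at a time. The inductive hypothesis is that $b\le1$ throughout the column and that $a\le1$ for $i>k$. This holds for $k=1$ because $\mu$ is strict.

For $i\le k$, Lemma 3.1 gives $b'\le1$. Let $i>k$. If $a+b\le1$, then $a',b'\le1$. If $a=b=1$, then $\Psi(-1)$ is $\pm[a']$ evaluated at $-1$. This is nonzero only for $a'=1$, and then $b'=1$ as well. So the hypothesis passes to column $k+1$.

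Now follow the vertical multiplicity up column $k$. It is at most $1$ just above the wall, and at most $1$ for large $i$. By the preceding paragraph, it decreases only at points with $a=0$ and $a'=b=1$, and there it decreases by exactly $1$. At such a point $\Psi=1-q^{-u}$, which vanishes at $q=-1$ if $u=2$. Hence the vertical multiplicity never exceeds $1$, and $H$ is reduced.

Conversely, let $H$ be reduced. By (3.1), only points with $b=1$ matter. Below the wall, $a=a'=0$ and $\Psi=1$. On the wall, $u=0$ and $b'\le 1$ force $a'=a$, so $\Psi=q^a$ and the point contributes $1$. Above the wall, the possibilities are as follows.

| $a$ | $a'$ | $u$ | $\Psi$ | $q^{-\deg\Psi}\Psi$ at $q=-1$ |
|---|---|---|---|---|
| $0$ | $0$ | $0$ or $1$ | $1$ | $1$ |
| $1$ | $1$ | $0$ | $q$ | $1$ |
| $0$ | $1$ | $1$ | $1-q^{-1}$ | $2$ |
| $1$ | $1$ | $1$ | $q+1-q^{-1}$ | $-1$ |

The last two rows are the inverted vertex and the triple point. ∎

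**Example 3.5.** Let $\lambda=\mu=(2,1)$ and $\nu=(3,2,1)$. The two LR sequences have $\alpha^1=(3,1,1)$ and $\alpha^1=(2,2,1)$. The first has weight $1$. The second has a triple point at $(1,2)$ and has weight $-1$. So $f_{\lambda\mu}^{\nu}=0$.

After stretching, these two honeycombs are the ends of a segment with $N-1$ interior lattice points. Each interior point has three inverted vertices, which gives $8(N-1)$.

## 4. Stretching: polynomiality and saturation

### 4.1. Polynomiality

The polytope $\mathcal P$ need not have integer vertices, so Theorem 3.4 gives only quasi-polynomiality. Formula (2.2) has a similar defect: its poles at $x_i=-x_j$ could produce terms of period $2$. We show that those poles contribute nothing. For a set of indices $I$, write $\lambda_I=\sum_{i\in I}\lambda_i$.

**Theorem 4.1.** *Fix the lengths $r,s,n$. On each relatively open face of the arrangement of hyperplanes $\nu_K=\lambda_I+\mu_J$, the coefficient $f_{\lambda\mu}^{\nu}$ agrees with a polynomial in the parts of the strict partitions $\lambda,\mu,\nu$.*

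*Proof.* Substitute (2.1) into (2.2), and consider the term indexed by $(w,w')$. Let $A=w\{1,\dots,r\}$ and $B=w'\{1,\dots,s\}$. Let $C=A\cap B$, and let $D$ be the complement of $A\cup B$.

The exponent of $\kappa_{ij}$ in this term is one less than the number of the sets $A,B$ that meet $\{i,j\}$. For $i\in D$, it is $-1$ if $j\in D$, it is $1$ if $j\in C$, and it is $0$ otherwise. So the term equals
$$\pm\,x^{w\lambda+w'\mu}\;G\prod_{\substack{i<j\\ i,j\in D}}\kappa_{ij}^{-1}\;\prod_{i\in D}T_i,\qquad T_i=\prod_{l\in C}\kappa_{li},$$
where $G$ is a product of $\kappa$'s with no index in $D$.

By Schur's Pfaffian identity, the product of the $\kappa_{ij}^{-1}$ over all pairs in $D$ is a signed sum, over the maximum matchings of $D$, of the products of $\kappa_{ij}^{-1}$ over matched pairs. A direct calculation gives
$$\kappa_{ij}^{-1}(\kappa_{li}\kappa_{lj}-1)=\kappa_{li}-\kappa_{lj}.$$
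Telescoping over $l\in C$, we obtain for each matched pair
$$\kappa_{ij}^{-1}T_iT_j=\kappa_{ij}^{-1}+\sum_{l\in C}(\kappa_{li}-\kappa_{lj})\prod_{\substack{m\in C\\ m<l}}\kappa_{mi}\kappa_{mj}.$$
No other factor of the term involves $x_i$ or $x_j$. The first summand on the right has total degree $0$ in these two variables, whereas $\nu_i+\nu_j>0$. So it can be discarded, and only nonnegative powers of the $\kappa$'s remain.

For $i<j$ we have $\kappa_{ij}=-\kappa_{ji}=-1+2/(1-x_j/x_i)$. It follows that $f_{\lambda\mu}^{\nu}$ is an integer combination, with coefficients depending only on $r,s,n$, of the numbers
$$p_\Gamma(\nu-w\lambda-w'\mu),\qquad p_\Gamma(\beta)=[x^\beta]\prod_{\{i<j\}\in\Gamma}\frac1{1-x_j/x_i},$$
where $\Gamma$ is a multigraph on $\{1,\dots,n\}$.

Each $p_\Gamma$ is the vector partition function of a totally unimodular system. It vanishes outside a cone, and it is polynomial on each closed chamber of that cone [Bl, Stu]. The cone and its chambers are cut out by hyperplanes $\beta_K=0$. These pull back to hyperplanes of the stated arrangement. ∎

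A relatively open face is closed under positive scaling, so this proves Theorem 1.1(1).

### 4.2. Generic honeycombs

A flat $F$ has six side lengths $s_1,\dots,s_6\ge0$ in cyclic order, where a $60^\circ$ corner counts as a side of length $0$. They satisfy
$$s_1-s_4=s_3-s_6=s_5-s_2 .\tag{4.1}$$
Let $\ell_j\ge0$ be the lattice distance to the supporting line of side $j$, with indices taken modulo $6$. For $T\subseteq\mathbb Z/6$, let $\varphi_T$ be the indicator function of the lattice points of $F$ at which $\ell_j\ge1$ for all $j\in T$.

**Lemma 4.2.** *Suppose there is no $j$ with $s_j=0$ and $j-1,j+1\in T$. Then $\varphi_T$ satisfies the inequality of every unit rhombus in $F$.*

*Proof.* Let the rhombus have acute corners $o$ and $o+e+e'$, and obtuse corners $o+e$ and $o+e'$. The increments of the six functions $\ell_j$ along $(e,e')$ are $\pm(1,0)$, $\pm(1,1)$ and $\pm(0,1)$. So if $\varphi_T=1$ at both acute corners, then $\varphi_T=1$ at all four corners.

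A violation therefore has $\varphi_T=1$ at one acute corner, say $o$, and $\varphi_T=0$ at both obtuse corners. The function with increments $(-1,-1)$ cannot vanish at an obtuse corner, because it would then be negative at $o+e+e'$. Hence the functions with increments $(-1,0)$ and $(0,-1)$ are both indexed by $T$, and both vanish at $o+e+e'$. The side between those two sides then has length $0$, contrary to the hypothesis. ∎

**Proposition 4.3.** *Let $h$ be a lattice point in the relative interior of $N\mathcal P$. Then its honeycomb is reduced and has no triple points.*

*Proof.* Call a function $\varphi$ on the triangle a **deformation** of $h$ if it vanishes on the boundary, satisfies the rhombus inequalities inside every flat, and is not affine on some flat. If a deformation exists, then $h+\epsilon\varphi\in N\mathcal P$ for small $\epsilon>0$, and some inequality which is tight at $h$ becomes strict. This is impossible for $h$ in the relative interior.

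Suppose some flat has six positive sides. Then it has an interior lattice point. By Lemma 4.2, the function $\varphi_{\mathbb Z/6}$, extended by zero, is a deformation. So no flat is a hexagon, and in particular there are no triple points.

Next let $m$ be the largest multiplicity of a free edge, and suppose $m\ge2$. Call a side of a flat **long** if it corresponds to a free edge of multiplicity $m$. By Lemma 3.1, no long side lies on the boundary of the triangle. Moreover, a flat with a long side corresponds to a vertex off the walls, so all its sides are free and have length at most $m$.

Set $\varphi=1$ at the interior lattice points of long sides, and $\varphi=0$ at all other lattice points on sides of flats. Extend $\varphi$ by zero over the flats with no long side. It remains to extend it over a flat $F$ that has a long side. After rotating the labels, we may assume that the common value $t$ in (4.1) is nonnegative.

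*Case $t=0$.* Since $F$ is not a hexagon, it is a parallelogram $[0,l]\times[0,l']$ in lattice coordinates $(\xi,\eta)$. Let $\psi_m$ be the indicator function of $\{1,\dots,m-1\}$, and let $\psi_l=0$ for $l<m$. Take $\varphi=\psi_l(\xi)+\psi_{l'}(\eta)$. This has the required boundary values. It satisfies the rhombus inequalities because each summand is a concave function of one lattice coordinate.

*Case $t>0$.* Take $\varphi=\varphi_T$ with $T=\{j:s_j<m\}$. By (4.1), $T$ contains every even index, so $\varphi_T$ vanishes at the corners of $F$ and has the required boundary values. If $s_j=0$, then $j$ is even, and $s_{j+3}=t$ is smallest among the odd-numbered sides. The maximum $m$ is therefore attained at $j-1$ or $j+1$, and Lemma 4.2 applies.

The resulting $\varphi$ is not affine along a long side. So it is a deformation, which is a contradiction. ∎

*Proof of Theorem 1.1.* Part (1) was proved above. If $c_{\lambda\mu}^{\nu}=0$, then saturation [KT] shows that no $N\mathcal P$ has a lattice point. So $f(N)=0$ by Theorem 3.4.

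Otherwise let $d=\dim\mathcal P$, which is the degree of the polynomial $c(N)$. All hives in the relative interior of $\mathcal P$ have the same flats, so their honeycombs have the same number $v$ of inverted vertices. These are the generic honeycombs of the statement. By Proposition 4.3, each lattice point in the relative interior of $N\mathcal P$ has weight $2^v$.

There are $O(N^{d-1})$ other lattice points, and none if $d=0$. Each has weight at most $2^{n^2}$ in absolute value, because a hive has at most $n^2$ flats. Theorem 3.4 now gives
$$f(N)=2^v\,c(N)+O(N^{d-1}),$$
which proves (2) and (3). ∎

### 4.3. Horn's problem and saturation

**Corollary 4.4.** *For strict partitions $\lambda,\mu,\nu$ as in Section 2, the following are equivalent.*

1. *There are $n\times n$ Hermitian matrices $A,B,A+B$ with spectra $\lambda,\mu,\nu$.*
2. *$f_{N\lambda,N\mu}^{N\nu}\ne0$ for some $N\ge1$.*
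3. *$f_{N\lambda,N\mu}^{N\nu}\ne0$ for all but at most $\binom{n-1}{2}$ integers $N\geq1$.*

*If $c_{\lambda\mu}^{\nu}=1$, then $f_{N\lambda,N\mu}^{N\nu}$ is a power of $2$ that does not depend on $N$.*

*Proof.* Condition (1) is equivalent to $c_{\lambda\mu}^{\nu}\neq0$ [F]. A hive has $\binom{n-1}2$ interior entries, so a nonzero $f(N)$ has at most that many roots. If $c_{\lambda\mu}^{\nu}=1$, then $c(N)=1$ for all $N$ by [KTW], so $f(N)=2^v$. ∎

The hypothesis $c_{\lambda\mu}^{\nu}=1$ cannot be replaced by $f_{\lambda\mu}^{\nu}=1$. For $\lambda=(3,1)$, $\mu=(2,1)$ and $\nu=(4,2,1)$ we have $f_{\lambda\mu}^{\nu}=1$ and $c_{\lambda\mu}^{\nu}=2$, so $f(N)$ is unbounded.

**Theorem 4.5.** *Suppose that $r,s\ge n-1$. If $f_{N\lambda,N\mu}^{N\nu}\neq0$ for some $N\geq 1$, then it is nonzero for every $N\ge2$.*

Example 3.5 shows that $2$ cannot be replaced by $1$.

*Proof.* For $I=\{i_1<\dots<i_k\}$, put $\pi(I)=(i_k-k,\dots,i_1-1)$. We use Horn's criterion in the following form [F, Theorem 17]. Let $\alpha,\beta,\gamma,\eta$ be partitions with at most $n$ parts and with $|\eta|=|\alpha|+|\beta|+|\gamma|$. Then $s_\eta$ occurs in $s_\alpha s_\beta s_\gamma$ if and only if
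$$\eta_K\le\alpha_I+\beta_J+\gamma_L$$
for all $I,J,L,K\subseteq\{1,\dots,n\}$ of equal size such that $s_{\pi(K)}$ occurs in $s_{\pi(I)}s_{\pi(J)}s_{\pi(L)}$.

Let $\delta=(n-1,\dots,1,0)$. When $\lambda$ has at least $n-1$ parts, (2.1) gives $P_\lambda=s_\delta\,s_{\lambda-\delta}$ in $n$ variables. So $f_{N\lambda,N\mu}^{N\nu}$ is the coefficient of $s_{N\nu-\delta}$ in $s_{N\lambda-\delta}\,s_{N\mu-\delta}\,s_\delta$.

We have $\delta_I=\delta_{\{1,\dots,k\}}-|\pi(I)|$ and $|\pi(K)|=|\pi(I)|+|\pi(J)|+|\pi(L)|$. The inequality to be checked therefore becomes
$$N(\lambda_I+\mu_J-\nu_K)\ \ge\ 2\,|\pi(L)|.\tag{4.2}$$

Choose $K'$ so that $s_{\pi(K')}$ occurs in $s_{\pi(I)}s_{\pi(J)}$ and $s_{\pi(K)}$ occurs in $s_{\pi(K')}s_{\pi(L)}$. By Theorem 1.1 we have $c_{\lambda\mu}^{\nu}\ne0$, so $\lambda_I+\mu_J\ge\nu_{K'}$.

The set $K$ is obtained from $K'$ by increasing its elements by a total of $|\pi(L)|$. Since $\nu$ is strict, $\nu_{K'}\ge\nu_K+|\pi(L)|$. Thus (4.2) holds for every $N\ge2$. ∎
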